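\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Weak effective linear independence and applications]{Weak effective linear independence for the zeros of the Riemann zeta function and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


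\begin{abstract}
Lamzouri derived Omega results for sums over the zeros of the Riemann zeta function from an Effective Linear Independence conjecture (ELI), and Ng sharpened the constants. We replace ELI by a condition that is both necessary and sufficient for Lamzouri's general theorem. It involves only the coefficients $0,\pm1$ and a positive weighted proportion of the zeros. We also characterize when the sharp constant is attained. In particular, bounded coefficients give the lower bounds in Montgomery's conjecture for $\psi(x)-x$, a statement attributed to Monach and Montgomery whose proof was missing. We show that $\psi(x)-x=\Omega_\pm(\sqrt x(\log\log\log x)^2)$ also follows from a bound of iterated logarithm type for primes in short intervals, with no independence hypothesis. Finally, independence with coefficients $0,\pm1$ gives Gonek's prediction $M(x)=\Omega_\pm(\sqrt x(\log\log\log x)^{5/4})$ without any assumption on $\zeta'(\rho)$, and bounded coefficients give $72\%$ of the constant conjectured by Ng.
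\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of the Riemann zeta function, listed with multiplicity. According to the Linear Independence conjecture, these numbers satisfy no linear relation over $\mathbb Q$. Since the work of Wintner \cite{Wi} and Ingham \cite{In}, this conjecture has been used to study the oscillations of
$$\psi(x)=\sum_{n\le x}\Lambda(n)\quad\text{and}\quad M(x)=\sum_{n\le x}\mu(n).$$
To locate large values one needs a quantitative hypothesis. We write $\Gamma(T)$ for the set of ordinates in $(0,T]$, where copies of a repeated ordinate count as different elements, and we put $N(T)=|\Gamma(T)|\sim(T\log T)/(2\pi)$. We write $\log_k$ for the $k$-fold iterated logarithm and RH for the Riemann hypothesis.

\begin{defi}
A finite set $\cD$ of ordinates is \emph{$(K,\delta)$-independent} if
$$\Big|\sum_{\gamma\in\cD}\ell_\gamma\gamma\Big|\ge\delta$$
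whenever the $\ell_\gamma$ are integers, not all zero, with $|\ell_\gamma|\le K$. An ordinate $\gamma_n$ is \emph{$\delta$-isolated} if $|\gamma_n-\gamma_m|\ge\delta$ for all $m\ne n$.
\end{defi}

Thus $\cD$ is $(1,\delta)$-independent exactly when its subset sums are $\delta$-separated. Lamzouri's Effective Linear Independence conjecture ELI \cite{La} says that, for every $\ep>0$, the set $\Gamma(T)$ is $(N(T),C_\ep e^{-T^{1+\ep}})$-independent. This conjecture and its variants were applied further by Ng \cite{Ng2} and by Bailleul, Hayani and Untrau \cite{BHU}. These works all use every zero, and coefficients as large as $N(T)$. The following weaker hypothesis appears in \cite[pp.~483--484]{MoVa}.

\medskip
\noindent\textbf{Hypothesis BLI} (bounded coefficients). For every fixed $K\ge1$ and $\ep>0$, the set $\Gamma(T)$ is $(K,e^{-T^{1+\ep}})$-independent for all large $T$.
\medskip

In this paper we determine how much independence the results of Lamzouri and Ng require. For a complex sequence $\br=\{r_\gamma\}_{\gamma>0}$ put $H(T)=\sum_{0<\gamma\le T}|r_\gamma|$ and
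$$\Delta_K(T)=\max\Big\{\sum_{\gamma\in\cD}|r_\gamma| : \cD\subset\Gamma(T)\text{ is $(K,e^{-T})$-independent}\Big\}.$$
Define $\Delta^*(T)$ in the same way as $\Delta_1(T)$, with the extra condition that every element of $\cD$ be $e^{-T}$-isolated. Under BLI both $\Delta_K(T)$ and $\Delta^*(T)$ are at least $H(T^{1-\ep})$ for large $T$.

\subsection{The error term in the prime number theorem}

The best known unconditional Omega result is Littlewood's $\psi(x)-x=\Omega_\pm(\sqrt x\log_3x)$. Montgomery \cite{Mo} conjectured that, for both choices of sign,
\begin{equation}\label{EqMontgomery}
\limsup_{x\to\infty}\frac{\pm(\psi(x)-x)}{\sqrt x(\log_3x)^2}=\frac1{2\pi}.
\end{equation}
Lamzouri \cite[Theorem 1.2]{La} deduced the inequality ``$\ge$'' from ELI. Montgomery and Vaughan \cite{MoVa} credit Monach and Montgomery with the same conclusion under BLI. However, Lamzouri found no proof in the cited source or elsewhere, and noted that his own method needs unbounded coefficients \cite[Remark 1.3]{La}. Our first theorem supplies a proof, and shows that a small part of the zeros already gives the order of magnitude.

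\begin{thm}\label{ThmPNT}
Take $|r_\gamma|=1/\gamma$, and put $\kappa_K=\limsup_{T\to\infty}\Delta_K(T)/H(T)$.
\begin{enumerate}[\upshape(a)]
\item If $\kappa_K=1$ for every $K$, as is the case under BLI, then for both signs
$$\limsup_{x\to\infty}\frac{\pm(\psi(x)-x)}{\sqrt x(\log_3x)^2}\ge\frac1{2\pi}.$$
\item If $\kappa_1>0$, then
\begin{equation}\label{EqOmegaPsi}
\psi(x)-x=\Omega_\pm\big(\sqrt x(\log_3x)^2\big).
\end{equation}
We have $\kappa_1>0$ if there are constants $c,C>0$ such that, for all large $T$, some subset of $\Gamma(T)$ with at least $cN(T)$ elements is $(1,e^{-T^C})$-independent.
\item If $\limsup_{T\to\infty}\Delta_1(T)/(\log T\log_2T)=\infty$, then for both signs
$$\limsup_{x\to\infty}\frac{\pm(\psi(x)-x)}{\sqrt x\log_3x}=\infty.$$
\end{enumerate}
\end{thm}

Here $H(T)\sim(\log T)^2/(4\pi)$, so part (c) improves Littlewood's bound using a set of zeros of density zero. Nothing is assumed about the zeros outside the independent set.

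The hypothesis of part (b) is weak enough to be deduced from a statement about primes. The work of Montgomery and Soundararajan \cite{MoSo} suggests that $\psi(x+h)-\psi(x)-h$ behaves like a Gaussian with variance $h\log(x/h)$; see \cite{BrFi} for evidence when $h$ is close to $x$. In the range
\begin{equation}\label{EqRange}
\frac{x}{\log_2x}\le h\le\frac{x\log_3x}{\log_2x}
\end{equation}
there are only $(\log x)^{1+o(1)}$ disjoint intervals below $x$. One therefore expects deviations of at most $O(\sqrt{\log_2x})$ standard deviations. Even a one-sided bound of this kind forces large oscillations of $\psi(x)-x$.

\begin{thm}\label{ThmShort}
Suppose that there is a constant $C>0$ such that
\begin{equation}\label{EqLIL}
\psi(x+h)-\psi(x)-h\ge-C\sqrt{h\log(x/h)\log_2x}
\end{equation}
for all large $x$ and all $h$ satisfying \eqref{EqRange}. Then \eqref{EqOmegaPsi} holds.
\end{thm}

\subsection{The summatory function of the M\"obius function}

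Gonek conjectured (see \cite{Ng1}) that $M(x)$ has maximal order $\sqrt x(\log_3x)^{5/4}$. The exponent comes from the moment
$$J_{-1/2}(T)=\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|}.$$
Hughes, Keating and O'Connell \cite{HKO} predict that $J_{-1/2}(T)\sim aT(\log T)^{1/4}$, where
\begin{equation}\label{EqConstant}
\begin{gathered}
a=\frac{e^{3\zeta'(-1)}}{2^{11/12}\sqrt\pi}\,\mathcal P=1.1432\ldots\times\frac{\mathcal P}{2\pi},\\
\mathcal P=\prod_p\bigg(\Big(1-\frac1p\Big)^{1/4}\sum_{k\ge0}\binom{1/2}{k}^2p^{-k}\bigg).
\end{gathered}
\end{equation}
Accordingly, Ng \cite{Ng2} conjectured that $\pm M(x)/(\sqrt x(\log_3x)^{5/4})$ has upper limit $B=8a/5=0.267\ldots$.

Lamzouri \cite[Corollary 1.4]{La} obtained the corresponding Omega result under ELI and two unproved moment bounds, namely $J_{-1/2}(T)\ll T(\log T)^{1/4}$ and $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\ll T^\vartheta$ with $\vartheta<3-\sqrt3$. Ng \cite{Ng2} relaxed the last condition to $\vartheta<2$. We remove both moment bounds.

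\begin{thm}\label{ThmMobius}
\begin{enumerate}[\upshape(a)]
\item Suppose that there is a constant $C$ such that, for arbitrarily large $T$, the set $\Gamma(T)$ is a union of at most $C$ sets that are $(1,e^{-T^C})$-independent. Then
$$M(x)=\Omega_\pm\big(\sqrt x(\log_3x)^{5/4}\big).$$
\item Under BLI we have, for both signs,
$$\limsup_{x\to\infty}\frac{\pm M(x)}{\sqrt x(\log_3x)^{5/4}}\ge0.72B.$$
If in addition $J_{-1/2}(T)\ge(a+o(1))T(\log T)^{1/4}$, then $0.72B$ can be replaced by $B$.
\end{enumerate}
\end{thm}

Assuming RH and simple zeros, Heap, Li and Zhao \cite{HLZ} proved that $J_{-1/2}(T)\gg T(\log T)^{1/4}$ with an unspecified constant. In Proposition \ref{ProMoment} we obtain the constant $0.72a$ by a different argument.

\subsection{General sums over the zeros}

Following \cite{La}, we consider
$$\Phi_Y(x)=\re\sum_{0<\gamma\le Y}r_\gamma x^{i\gamma},$$
together with the following conditions on $\br$.

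\smallskip
\noindent\textbf{Assumption 1}: $H(T)\asymp(\log T)^A$ for some $A>0$.

\noindent\textbf{Assumption 2}: $\sum_{0<\gamma\le T}\gamma|r_\gamma|=o(T(\log T)^A)$.

\noindent\textbf{Assumption 3}: $\sum_{0<\gamma\le T}\gamma^2|r_\gamma|^2\ll T^\vartheta$ for some $1\le\vartheta<2$.
\smallskip

Lamzouri's main theorem \cite[Theorem 1.5]{La} states that ELI and Assumptions 1--3, with $\vartheta<3-\sqrt3$, imply
\begin{equation}\label{EqOrder}
\max_{x\in[2,X]}\pm\Phi_Y(x)\gg(\log_3X)^A
\end{equation}
for $Y=X^2$ and all large $X$. Ng \cite{Ng2} allowed $\vartheta<2$ and made the constant explicit. In particular, if $H(T)\sim\alpha(\log T)^A$ he obtained
\begin{equation}\label{EqSharp}
\max_{x\in[2,X]}\pm\Phi_Y(x)\ge(\alpha+o(1))(\log_3X)^A.
\end{equation}
Our main theorem weakens ELI and dispenses with Assumptions 2 and 3.

\begin{thm}\label{ThmMain}
The following statements hold for large $X$, uniformly for $Y\ge X$.
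\begin{enumerate}[\upshape(a)]
\item If Assumption 1 holds and $\Delta^*(T)\gg H(T)$, then \eqref{EqOrder} holds.
\item If $H(T)\sim\alpha(\log T)^A$ with $\alpha,A>0$, and $\Delta_K(T)\sim H(T)$ for every $K$, then \eqref{EqSharp} holds.
\item Assume BLI, and suppose only that $r_\gamma\ll\gamma^C$ for some $C$. Then for every fixed $0<\ep<1$,
$$\max_{x\in[2,X]}\pm\Phi_Y(x)\ge(1-\ep)H\big((\log_2X)^{1-\ep}\big).$$
\end{enumerate}
\end{thm}

The independence conditions in (a) and (b) are necessary, in the following unconditional sense.

\begin{thm}\label{ThmConverse}
Let $Y=X^2$.
\begin{enumerate}[\upshape(a)]
\item Fix $A>0$ and $1\le\vartheta<2$. Then \eqref{EqOrder} holds for every sequence satisfying Assumptions 1--3 if and only if $\Delta^*(T)\gg H(T)$ for every such sequence. The implied constants may depend on the sequence.
\item Let $\br$ satisfy $H(T)\sim\alpha(\log T)^A$ with $\alpha,A>0$, and Assumption 3 for every $\vartheta\in(1,2)$. Then \eqref{EqSharp} holds for every sequence with the same moduli as $\br$ if and only if $\Delta_K(T)\sim H(T)$ for every $K$. No constant larger than $\alpha$ is admissible for all these sequences.
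\end{enumerate}
\end{thm}

\begin{rem}
We do not prove \eqref{EqOmegaPsi} unconditionally, and we do not address the upper bounds in the conjectures of Montgomery, Gonek and Ng. Theorem \ref{ThmConverse} concerns all choices of the phases of $r_\gamma$. It does not assert that independence is necessary for the single function $\psi$.
\end{rem}

\section{Key ingredients and the proof of Theorem \ref{ThmMain}}

We write $\widehat f(\xi)=\int_{\mathbb R} f(u)e^{i\xi u}\,du$ and $F(t,Y)=\Phi_Y(e^t)$. For an integer vector $\ell=(\ell_\gamma)$ with finite support we put $\|\ell\|=\sum|\ell_\gamma|$ and $\langle\ell\rangle=\sum\ell_\gamma\gamma$.

In \cite{La} and \cite{Ng2}, large values are detected through high moments, and this is the source of the large coefficients. We integrate against a product of non-negative trigonometric polynomials instead. Such products go back to Riesz and to Bohr and Jessen \cite{BoJe}, and independence with small coefficients was used for non-effective oscillation theorems in \cite{BBHKS} and \cite{AnSt}. To control the zeros outside the independent set we vary a parameter in the product, in the spirit of Drury \cite{Dr} and M\'ela \cite{Me}.

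\begin{pro}\label{ProRiesz}
Let $\cA$ be a finite set of ordinates and let $P(t)=\re\sum_{\gamma\in\cA}a_\gamma e^{i\gamma t}$. Let $\cD\subset\cA$ be $(K,\delta)$-independent, where $K\geq 1$ is an integer and $0<\delta\le1$. Put $W=\sum_{\gamma\in\cA}|a_\gamma|$ and $W_0=\sum_{\gamma\in\cD}|a_\gamma|$, and assume that $W_0>0$. Let $I$ be a closed interval of length $2Z$, where $Z\ge1/\delta$. The following inequalities hold up to an error $O(W/(\delta Z))$, with absolute constants.
\begin{enumerate}[\upshape(i)]
\item We have $\max_IP\ge\big(1+\cos\frac{\pi}{K+1}\big)W_0-W$.
\item If the elements of $\cD$ are $\delta$-isolated, then $\max_IP\ge W_0^2/(16W)$.
\item If $a_\gamma=i|a_\gamma|$ for all $\gamma$ and $I=[-Z,Z]$, then $\max_I|P|\gg W_0/\log(2W/W_0)$.
\end{enumerate}
\end{pro}

The large zeros are removed by a smooth kernel, which avoids the mean square estimates of \cite{La} and \cite{Ng2}. Fix an even Schwartz function $\varphi\ge0$ with integral $1$ such that $\widehat\varphi$ is non-negative and supported in $[-1,1]$. Fix $0<c_0<1$ such that $\widehat\varphi\ge1/2$ on $[0,c_0]$, and put
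$$P_U(t)=\re\sum_{0<\gamma\le U}\widehat\varphi(\gamma/U)r_\gamma e^{i\gamma t}.$$

\begin{lem}\label{LemSmooth}
For each $U\ge2$ there is a probability density $\omega_U$, supported in $[-1,1]$, with the following property. If $r_\gamma\ll\gamma^C$, then uniformly for $t\in\mathbb R$ and $Y\ge U$,
$$\int F(t+u,Y)\omega_U(u)\,du=P_U(t)+O(1/U).$$
\end{lem}

The last ingredient, needed for Theorem \ref{ThmConverse}, is a converse to Proposition \ref{ProRiesz}. Let the $\theta_\gamma$ be independent random variables, uniform on $[-\pi,\pi]$. Given weights $w_\gamma\ge0$ and $Z\ge1$, put
$$S(\cA)=\ex\max_{|t|\le Z}\sum_{\gamma\in\cA}w_\gamma\cos(\gamma t+\theta_\gamma).$$
This quantity is subadditive over disjoint unions.

\begin{pro}\label{ProInverse}
For every $0<\ep<1$ and $K\ge1$ there is $\eta>0$ with the following property. Let $\cA$ be a set of $n$ ordinates of total weight $W>0$, with $w_\gamma\le\eta W$ for all $\gamma\in\cA$. Put $\delta=1/(2Kn^3Z)$.
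\begin{enumerate}[\upshape(i)]
\item If $S(\cA)\ge\ep W$, then $\cA$ has a $(1,\delta)$-independent subset of weight at least $\eta W$.
\item If $S(\cA)\ge(1-\eta)W$, then $\cA$ has a $(K,\delta)$-independent subset of weight at least $(1-\ep)W$.
\end{enumerate}
\end{pro}

Part (i) is an effective analogue, for a single weight, of the characterizations of Sidon sets due to Rider \cite{Ri}, Pisier \cite{Pi} and Bourgain \cite{Bo}. We now deduce the main theorem from the first two ingredients.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Since $\br$ may be replaced by $-\br$, we treat only the sign $+$. We may assume that $\br\ne0$. In each part $r_\gamma$ has polynomial growth. Put $T=\frac12\log_2X$, $\delta=e^{-T}$ and $I=[2,\log X-1]$. For $2\le U\le X$, Lemma \ref{LemSmooth} gives
$$\max_{x\in[2,X]}\Phi_Y(x)\ge\max_IP_U+O(1/U).$$
We apply Proposition \ref{ProRiesz} to $P_U$, with $\cA=\Gamma(U)$. The error term there is $O(We^{-T})$.

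(a) Take $U=T/c_0$ and a set $\cD$ attaining $\Delta^*(T)$. Then $W_0\ge\Delta^*(T)/2\gg H(T)$ and $W\le H(U)\ll H(T)$. Part (ii) of the proposition gives \eqref{EqOrder}.

(b) Take $U=T\log T$ and a set $\cD$ attaining $\Delta_K(T)$. Then $W_0\sim\Delta_K(T)$ and $W\le H(U)\sim H(T)$. By part (i),
\begin{equation}\label{EqGeneralK}
\max_{x\in[2,X]}\Phi_Y(x)\ge\Big(1+\cos\frac\pi{K+1}\Big)\Delta_K(T)-(1+o(1))H(T).
\end{equation}
So far we have used only the asymptotic formula for $H$. Since $\Delta_K(T)\sim H(T)$ and $K$ is arbitrary, \eqref{EqSharp} follows.

(c) Take $U=T^{1-\ep/2}$ and $\cD=\Gamma(U)$. By BLI, this set is $(K,\delta)$-independent for any fixed $K$ and large $X$. We have $W_0=W\ge(1+o(1))H((2T)^{1-\ep})\gg1$. The result follows from part (i), with $K$ large in terms of $\ep$.
\end{proof}

\section{Positive kernels: Proofs of Proposition \ref{ProRiesz} and Lemma \ref{LemSmooth}}

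Consider the Fej\'er kernel
$$f(t)=\frac\delta{2\pi}\Big(\frac{\sin(\delta t/2)}{\delta t/2}\Big)^2,\qquad\widehat f(\xi)=\max(0,1-|\xi|/\delta).$$
Call a finite exponential sum $R(t)$ \emph{admissible} if $R\ge0$, its constant term is $1$, and its other frequencies have modulus at least $\delta$. Then $\int R(t)f(t-t_0)\,dt=1$ for every $t_0$.

If $\cD$ is $(1,\delta)$-independent, then $\prod_{\gamma\in\cD}(1+\cos\gamma t)$ is admissible. Hence, for every real $\xi$,
\begin{equation}\label{EqRiesz}
\sum_{\ell\in\{0,\pm1\}^\cD}2^{-\|\ell\|}\widehat f(\xi+\langle\ell\rangle)=\int e^{i\xi t}\prod_{\gamma\in\cD}(1+\cos\gamma t)f(t)\,dt\le1.
\end{equation}
All terms on the left are non-negative.

\begin{proof}[Proof of Proposition \ref{ProRiesz}]
Translating $I$ changes only the arguments of the $a_\gamma$, so we may take $I=[-Z,Z]$. Write $a_\gamma=|a_\gamma|e^{i\beta_\gamma}$, with $\beta_\gamma=\pi/2$ in case (iii).

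Let $R$ be admissible. Since $f\gg\delta$ on $[-1/\delta,1/\delta]$, the integral of $R$ over any interval of length $1/\delta$ is $O(1/\delta)$. As $f(t)\ll1/(\delta t^2)$, we get $\int_{|t|>Z}Rf\ll1/(\delta Z)$. Therefore
\begin{equation}\label{EqAverage}
\max_IP\ge\int PRf+O\Big(\frac W{\delta Z}\Big),
\end{equation}
and the same holds for $-P$.

(i) We use the Fej\'er--Korovkin polynomial
$$g(y)=\frac2{K+1}\Big|\sum_{j=1}^Ks_je^{ijy}\Big|^2,\qquad s_j=\sin\frac{\pi j}{K+1}.$$
It has degree $K-1$ and constant term $1$. Since $s_{j-1}+s_{j+1}=2s_j\cos\frac\pi{K+1}$ and $s_0=s_{K+1}=0$, the coefficient of $e^{\pm iy}$ is $\cos\frac\pi{K+1}$. The product $R(t)=\prod_{\gamma\in\cD}g(\gamma t+\beta_\gamma)$ is admissible. For $\gamma\in\cD$, the frequencies of $R(t)e^{i\gamma t}$ are combinations of elements of $\cD$ with coefficients at most $K$ in modulus. Only the trivial combination survives integration against $f$, and so
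$$\int\cos(\gamma t+\beta_\gamma)R(t)f(t)\,dt=\cos\frac\pi{K+1}.$$
For $\gamma\notin\cD$ this integral is at least $-1$. Now (i) follows from \eqref{EqAverage}.

(ii) For $|p|\le1/2$ the product $R_p(t)=\prod_{\gamma\in\cD}(1+2p\cos(\gamma t+\beta_\gamma))$ is admissible. Write
$$G(p)=\int PR_pf=\sum_{k\ge0}b_kp^k.$$
Expanding the product and using \eqref{EqRiesz} with each $\xi\in\cA$, we find that
\begin{equation}\label{EqCoefficients}
\sum_k|b_k|2^{-k}\le W.
\end{equation}
All ordinates exceed $1$, so $b_0=0$ and
\begin{equation}\label{EqLinear}
b_1=\re\sum_{\gamma\in\cD}\sum_{\gamma'\in\cA}a_{\gamma'}e^{-i\beta_\gamma}\widehat f(\gamma'-\gamma).
\end{equation}
If the elements of $\cD$ are $\delta$-isolated, then $b_1=W_0$. Hence $G(p)\ge W_0p-4Wp^2$, and we take $p=W_0/(8W)$.

(iii) Here every term of \eqref{EqLinear} is non-negative, so $b_1\ge W_0$. Let $G^*$ be the maximum of $|G|$ on $[-1/4,1/4]$. By \eqref{EqCoefficients}, the polynomial $\sum_{k\le m}b_kp^k$ is bounded by $G^*+2^{-m}W$ on this interval. Bernstein's inequality says that $|Q'(0)|\le m\max_{[-1,1]}|Q|$ for polynomials $Q$ of degree at most $m$. It gives
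$$W_0/4\le m(G^*+2^{-m}W).$$
Let $m$ be the least positive integer with $2^m/m\ge8W/W_0$. Then $G^*\ge W_0/(8m)$ and $m\ll\log(2W/W_0)$. We conclude by applying \eqref{EqAverage} to $\pm P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSmooth}]
Fix a smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $\omega_U(u)=c_UU\varphi(Uu)\chi(u)$, with $c_U$ chosen so that the integral is $1$. For every $k$, the function $U\varphi(Uu)(1-\chi(u))$ and each of its derivatives have $L^1$ norm $O(U^{-k})$. Hence $c_U=1+O(U^{-k})$, and integration by parts gives
$$\widehat{\omega}_U(\xi)=\widehat\varphi(\xi/U)+O_k\big((U+|\xi|)^{-k}\big).$$
The integral in the lemma equals $\re\sum_{0<\gamma\le Y}\widehat\omega_U(\gamma)r_\gamma e^{i\gamma t}$. The result follows on taking $k$ large in terms of $C$.
\end{proof}

\section{Extracting independent sets: Proof of Proposition \ref{ProInverse}}

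Let $\nu$ be the probability measure $e^{-|t|/Z}dt/(2Z)$ on $\mathbb R$. Its Fourier transform is $\widehat\nu(\xi)=(1+Z^2\xi^2)^{-1}$. A translation by at most $Z$ changes its density by a factor of at most $e$.

Our first lemma is a version of Pisier's entropy criterion. The counting argument in its proof is due to Bedert \cite[Proposition 1]{Be}, and we adapt it to approximate relations.

\begin{lem}\label{LemEntropy}
For every $0<\ep<1$ there are $c,n_0>0$ with the following property. Let $n\ge n_0$ be an integer and let $\cB$ be a set of at most $n$ ordinates such that
$$\nu\Big\{t:\sum_{\gamma\in\cB}|e^{i\gamma t}-1|\le\ep n\Big\}\le e^{-\ep n}.$$
Then $\cB$ has a $(1,1/(n^2Z))$-independent subset with at least $cn$ elements.
\end{lem}

\begin{proof}
Let $\Sigma,\Sigma'$ be the sums of two independent, uniformly random subsets of $\cB$. By the hypothesis and the Cauchy--Schwarz inequality,
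$$\ex\,\widehat\nu(\Sigma-\Sigma')=\int\prod_{\gamma\in\cB}\Big(1-\frac14|e^{i\gamma t}-1|^2\Big)d\nu(t)\le e^{-\ep n}+e^{-\ep^2n/4}.$$
Suppose that $J$ intervals of length $2/Z$ cover all subset sums. Then $|\Sigma-\Sigma'|\le2/Z$ with probability at least $1/J$, so the left side is at least $1/(5J)$. Thus $J\ge e^{\ep^2n/4}/10$.

Put $\delta=1/(n^2Z)$, and let $d$ be the largest size of a $(1,\delta)$-independent subset of $\cB$. Let $v\in\mathbb Z_{\ge0}^\cB$ have $\|v\|\le n$ and more than $d$ non-zero coordinates. There is a non-zero $\ell$, supported on these coordinates, with entries in $\{0,\pm1\}$ and $|\langle\ell\rangle|<\delta$. Changing its sign if necessary, we may assume that $\sum\ell_\gamma\le0$. Replace $v$ by $v+b\ell$, where $b=\min\{v_\gamma:\ell_\gamma=-1\}$. The coordinates stay non-negative, $\|v\|$ does not increase, the support shrinks, and $\langle v\rangle$ changes by less than $n\delta$.

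After at most $n$ such steps, we see that every subset sum is within $1/Z$ of some $\langle v\rangle$, where $v\in\mathbb Z_{\ge0}^\cB$ has $\|v\|\le n$ and at most $d$ non-zero coordinates. Therefore
$$\frac1{10}e^{\ep^2n/4}\le\binom nd\binom{n+d}d.$$
For large $n$ this forces $d\ge1$. The right side is then at most $(4n/d)^{2d}$, and so $d\gg_\ep n$.
\end{proof}

To combine independent sets of different sizes we adapt an argument of Bourgain \cite{Bo}. Fix $K\ge1$ and $\delta>0$. Let $\cB_0,\cB_1,\dots$ be disjoint sets of ordinates with $|\cB_j|\le2^j$, only finitely many of which are non-empty. For an integer vector $\ell$ on their union, put $d_j(\ell)=\sum_{\gamma\in\cB_j}|\ell_\gamma|$. We call $\ell$ a \emph{$j$-relation} if
\begin{gather*}
|\ell_\gamma|\le K\ \text{ for }\gamma\in\cB_j,\qquad |\langle\ell\rangle|\le\delta d_j(\ell),\\
2^kd_k(\ell)\le2^jd_j(\ell)\ \text{ for all }k.
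\end{gather*}
Let $\cF_j$ be the collection of the sets $\{\gamma\in\cB_j:\ell_\gamma\ne0\}$, as $\ell$ runs over the $j$-relations. It contains the empty set. Adding relations and using the triangle inequality, we see that it is closed under disjoint unions.

\begin{lem}\label{LemBlocks}
\begin{enumerate}[\upshape(i)]
\item The restrictions of the $j$-relations to $\bigcup_{|k-j|>m}\cB_k$ take at most $\exp(\lambda_m2^j)$ values, where $\lambda_m$ depends only on $m$ and $K$, and $\lambda_m\to0$ as $m\to\infty$.
\item Let $0<p<q\le1$. There are sets $\cD_j\subset\cB_j$ whose union is $(K,\delta)$-independent, and such that
$$|\cD_j|\ge p|\cB_j|-\frac1{\log(q/p)}\log\sum_{\mathcal S\in\cF_j}q^{|\mathcal S|}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) The number of $\ell\in\mathbb Z^n$ with $\|\ell\|\le d$ is
$$\sum_s2^s\binom ns\binom ds\le2^u\binom{n+d}u\le\Big(\frac{4e\max(n,d)}u\Big)^u,\qquad u=\min(n,d),$$
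where the last expression means $1$ if $u=0$. A $j$-relation satisfies $d_k(\ell)\le K2^{2j-k}$. For $|k-j|=v\ge1$ we take $n=2^k$ and $d=\lfloor K2^{2j-k}\rfloor$. Then $u\le K2^{j-v}$ and $\max(n,d)\le K2^{j+v}$. Since $(4eb/u)^u$ increases with $u$ for $u\le b$, the restriction to $\cB_k$ takes at most $(4^{v+1}e)^{K2^{j-v}}$ values. We may therefore take $\lambda_m=2K\sum_{v>m}2^{-v}\log(4^{v+1}e)$.

(ii) Form a random set $\mathcal R\subset\cB_j$ by keeping each element independently with probability $p$. Let $\mathcal S_0$ be a largest member of $\cF_j$ contained in $\mathcal R$. Then
$$\ex(q/p)^{|\mathcal S_0|}\le\sum_{\mathcal S\in\cF_j}(q/p)^{|\mathcal S|}\,\mathbb P(\mathcal S\subset\mathcal R)=\sum_{\mathcal S\in\cF_j}q^{|\mathcal S|}.$$
By Jensen's inequality, $\cD_j=\mathcal R\setminus\mathcal S_0$ has the required size for some outcome. It contains no non-empty member of $\cF_j$, because $\cF_j$ is closed under disjoint unions.

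Suppose now that $\ell\ne0$ is supported on $\bigcup\cD_j$, with $|\ell_\gamma|\le K$ and $|\langle\ell\rangle|<\delta$. Choose $j$ to maximize $2^jd_j(\ell)$. Then $\ell$ is a $j$-relation, and it gives a non-empty member of $\cF_j$ inside $\cD_j$. This is a contradiction.
\end{proof}

\begin{cor}\label{CorGlue}
For every $c>0$ there is an integer $m$ with the following property. Let $j$ run over a finite set of non-negative integers, any two of which differ by more than $m$. Let the $\cB_j$ be disjoint $(1,\delta)$-independent sets with $c2^j\le|\cB_j|\le2^j$ and $\sum|\cB_j|\le n$. Then there are sets $\cD_j\subset\cB_j$ with $|\cD_j|\ge|\cB_j|/5-1$ whose union is $(1,\delta/(2n))$-independent.
\end{cor}

\begin{proof}
We use Lemma \ref{LemBlocks} with $K=1$, with $\delta/(2n)$ in place of $\delta$, and with the remaining blocks empty. A $j$-relation has $|\langle\ell\rangle|\le\delta/2$, and so $\widehat f(\langle\ell\rangle)\ge1/2$, where $f$ is the Fej\'er kernel with parameter $\delta$. Fix the restriction of $\ell$ outside $\cB_j$, and apply \eqref{EqRiesz} to $\cB_j$. Summing over the restrictions gives
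$$\sum_{\mathcal S\in\cF_j}2^{-|\mathcal S|}\le2\exp(\lambda_m2^j).$$
With $p=1/4$ and $q=1/2$ we obtain $|\cD_j|\ge|\cB_j|/4-1-\lambda_m2^j/\log2$. This suffices when $m$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ProInverse}]
We discard the ordinates of weight zero. Any subset of $\cA$ can be divided into blocks as follows. List its elements in order of non-increasing weight, and let $\cB_j$ consist of those whose position lies in $[2^j,2^{j+1})$. Let $v_j$ be the largest weight in a non-empty block $\cB_j$. Monotonicity and the bound $v_j\le\min(\eta,2^{-j})W$ give
\begin{equation}\label{EqBlocks}
\sum_j2^jv_j\le2W,\qquad\sum_jv_j\le4\sqrt\eta\,W.
\end{equation}

(i) Divide $\cA$ into blocks, and let $\cB_j'=\{\gamma\in\cB_j:w_\gamma\ge\ep v_j/8\}$. Let $n_1$ be large in terms of $\ep$. Call $j$ \emph{good} if $2^j\ge n_1$ and $S(\cB_j')\ge\ep2^jv_j/8$. By subadditivity and \eqref{EqBlocks},
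$$\ep W\le S(\cA)\le\sum_{j\text{ good}}2^jv_j+\frac\ep2W+4n_1\sqrt\eta\,W.$$
For small $\eta$ it follows that $\sum_{j\text{ good}}2^jv_j\ge\ep W/4$.

Let $j$ be good and put $\beta=\ep/32$. Define
\begin{gather*}
g(t)=\frac1{v_j}\sum_{\gamma\in\cB'_j}w_\gamma\cos(\gamma t+\theta_\gamma),\\
\mathcal E=\Big\{t:\sum_{\gamma\in\cB_j'}|e^{i\gamma t}-1|\le\beta2^j\Big\}.
\end{gather*}
The maximum of $g$ on $[-Z,Z]$ is at most $2^j$ and has mean at least $4\beta2^j$. So with probability at least $2\beta$ there is $|t_0|\le Z$ with $g(t_0)\ge2\beta2^j$. In that event $g\ge\beta2^j$ on $t_0+\mathcal E$. By Hoeffding's inequality,
$$\frac{2\beta}e\,\nu(\mathcal E)\le\int\mathbb P\big(g(t)\ge\beta2^j\big)\,d\nu(t)\le\exp(-\beta^22^{j-1}).$$
Since $n_1$ is large, Lemma \ref{LemEntropy} applies with $\beta^2/3$ and $2^j$ in place of $\ep$ and $n$. As $2^j\le n$, we obtain a $(1,1/(n^2Z))$-independent subset of $\cB'_j$ with at least $c2^j$ elements, where $c=c(\ep)>0$.

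Let $m$ be given by Corollary \ref{CorGlue}. The good $j$ in some residue class modulo $m+1$ satisfy $\sum2^jv_j\ge\ep W/(4m+4)$. Applying the corollary to these $j$, we obtain a $(1,\delta)$-independent set of weight at least
$$\sum_j\Big(\frac{c2^j}5-1\Big)\frac{\ep v_j}8\gg_\ep W,$$
provided that $cn_1\ge10$. This proves (i).

(ii) Let $t(\theta)$ be the least point at which the maximum defining $S(\cA)$ is attained, and put $u_\gamma=\ex|e^{i(\gamma t(\theta)+\theta_\gamma)}-1|$. Since $|e^{iy}-1|^2=2(1-\cos y)$, the hypothesis gives $\sum w_\gamma u_\gamma^2\le2\eta W$. Discard the ordinates with $u_\gamma>\eta^{1/4}$, whose total weight is at most $2\sqrt\eta\,W$, and divide the rest into blocks.

Fix $j$ and $m$, and let $\cC=\bigcup_{|k-j|\le m}\cB_k$, so that $|\cC|\le2^{j+m+1}$. For $0<s<1$ let $\Pi(y)=\sum_{k\in\mathbb Z}s^{|k|}e^{iky}$ be the Poisson kernel. It is smooth and positive, so there is $L=L(s)$ such that $\Pi(y+z)\ge\Pi(y)\exp(-L|e^{iz}-1|)$ for all real $y,z$. Put
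$$\Psi(\theta)=\int\prod_{\gamma\in\cC}\Pi(\gamma t+\theta_\gamma)\,d\nu(t).$$
Translating $t$ by $t(\theta)$, we find that
$$\Psi(\theta)\ge\Psi(0)\exp\Big(-1-L\sum_{\gamma\in\cC}|e^{i(\gamma t(\theta)+\theta_\gamma)}-1|\Big).$$
Since $\ex\,\Psi(\theta)=1$, Jensen's inequality gives $\Psi(0)\le\exp(1+L\eta^{1/4}|\cC|)$. Moreover, as in \eqref{EqRiesz}, for every real $\xi$ we have
$$\sum_{\ell\in\mathbb Z^\cC}s^{\|\ell\|}\,\widehat\nu(\xi+\langle\ell\rangle)\le\Psi(0).$$

A $j$-relation satisfies $|\langle\ell\rangle|\le\delta Kn\le1/Z$, so $\widehat\nu(\langle\ell\rangle)\ge1/2$. Its restriction to $\cC$ has norm at most $\sum_{k\ge j-m}K2^{2j-k}\le K2^{j+m+1}$. We fix its restriction outside $\cC$, apply the last inequality, and use Lemma \ref{LemBlocks}(i). This gives
$$|\cF_j|\le2e\exp\Big(2^j\big(\lambda_m+K2^{m+1}\log(1/s)+2^{m+1}L\eta^{1/4}\big)\Big).$$
Put $\beta=\ep/5$. Choose $m$ large, then $s$ close to $1$, and then $\eta$ small, so that $\log|\cF_j|\le2+\beta^22^j$ for all $j$. Lemma \ref{LemBlocks}(ii), with $p=e^{-\beta}$ and $q=1$, produces a $(K,\delta)$-independent set that omits at most $2\beta2^j+2/\beta$ elements of $\cB_j$. By \eqref{EqBlocks}, the total weight lost is at most
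$$\big(2\sqrt\eta+4\beta+8\sqrt\eta/\beta\big)W\le\ep W$$
if $\eta$ is small enough.
\end{proof}

\section{Random phases: Proof of Theorem \ref{ThmConverse}}

Sufficiency follows from Theorem \ref{ThmMain}, so we prove necessity. Take $w_\gamma=|r_\gamma|$. These weights are bounded, by Assumption 3.

We first estimate the contribution of the large zeros, by the method of Salem and Zygmund \cite{SaZy}. Put $\sigma_V^2=\sum_{V<\gamma\le2V}w_\gamma^2\ll V^{\vartheta-2}$. The sum of $w_\gamma\cos(\gamma t+\theta_\gamma)$ over any set of ordinates in $(V,2V]$ has derivative $O(V^2\sigma_V)$. Restricting $t$ to a grid of mesh $V^{-2}$ therefore changes its maximum by $O(\sigma_V)$. By Hoeffding's inequality and a union bound, its expected maximum on the grid is $O(\sigma_V\sqrt{\log(ZV)})$. Summing dyadically gives
$$S\big(\Gamma(Y)\setminus\Gamma(T)\big)\ll T^{\vartheta/2-1}\sqrt{\log(ZT)}\qquad(Y\ge T\ge2).$$

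Fix $0<b<2-\vartheta$. Given a sequence $T_k\to\infty$, put
$$Z_k=\exp(T_k^b),\qquad X_k=e^{Z_k},\qquad Y_k=X_k^2,$$
so that $\log_3X_k=b\log T_k$. Put $Y_0=0$, and pass to a subsequence so that $T_k>Y_{k-1}$ and $H(Y_{k-1})=o(H(T_k))$. At stage $k$ we use $Z=Z_k$. Then
\begin{equation}\label{EqTail}
S\big(\Gamma(Y_k)\setminus\Gamma(T_k)\big)=o(1).
\end{equation}
Since $b<1$, we also have $2KN(T_k)^3Z_k\le e^{T_k}$ for large $k$. Thus, for subsets of $\Gamma(T_k)$, Proposition \ref{ProInverse} holds with $\delta=e^{-T_k}$. We shall construct a sequence $\br'$, defining it on $(Y_{k-1},Y_k]$ at stage $k$, and we write $\Phi'$ for the corresponding sums.

\begin{proof}[Proof of part \textup{(b)}]
Suppose that $\Delta_K(T_k)<(1-\ep)H(T_k)$ for some $K$, some $\ep>0$ and some sequence $T_k\to\infty$. By Proposition \ref{ProInverse}(ii), we have $S(\Gamma(T_k))<(1-\eta)H(T_k)$ for large $k$, where $\eta=\eta(\ep,K)$. By \eqref{EqTail} there are phases $\theta_{\gamma,k}$ such that
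$$\max_{|t|\le Z_k}\sum_{0<\gamma\le Y_k}w_\gamma\cos(\gamma t+\theta_{\gamma,k})\le(1-\eta)H(T_k)+o(1).$$
Put $r'_\gamma=w_\gamma e^{i\theta_{\gamma,k}}$ for $Y_{k-1}<\gamma\le Y_k$. The phases from the earlier stages change the sum by at most $2H(Y_{k-1})$. Hence
$$\max_{x\in[2,X_k]}\Phi'_{Y_k}(x)\le(1-\eta+o(1))\,\alpha b^{-A}(\log_3X_k)^A.$$
We may take $b$ arbitrarily close to $1$, so \eqref{EqSharp} fails for $\br'$. The same construction, with the trivial bound $S(\Gamma(T_k))\le H(T_k)$, proves the last assertion.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Suppose that $\br$ satisfies Assumptions 1--3 and that $\Delta^*(T_k)=o(H(T_k))$. Let $\cA_k$ be the set of $e^{-T_k}$-isolated ordinates in $(Y_{k-1},T_k]$. Then $S(\cA_k)=o(H(T_k))$. Indeed, suppose that $S(\cA_k)\ge\ep H(T_k)$ infinitely often. For such $k$ the weight of $\cA_k$ lies between $\ep H(T_k)$ and $H(T_k)$, and Proposition \ref{ProInverse}(i) gives $\Delta^*(T_k)\ge\eta\ep H(T_k)$ when $k$ is large. This is impossible.

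Using \eqref{EqTail} as well, we can choose $r'_\gamma$ of modulus $w_\gamma$ for $\gamma\in\cA_k$ and for $T_k<\gamma\le Y_k$, in such a way that these ordinates contribute at most $o(H(T_k))$ to $\Phi'_{Y_k}(e^t)$ for all $|t|\le Z_k$.

We make the remaining terms cancel in pairs. Write $w_n=w_{\gamma_n}$ and $w_0=0$. Call $n$ \emph{crowded} if $\gamma_n\in(Y_{k-1},T_k]$ and $\gamma_n\notin\cA_k$ for some $k$. For such $n$ choose $n^*\in\{n-1,n+1\}$ with $|\gamma_{n^*}-\gamma_n|<e^{-T_k}$, and put
$$r'_{\gamma_n}=(-1)^n\Big(w_n+\sum_{\substack{m\text{ crowded}\\m^*=n}}w_m\Big).$$
At each stage, $n^*$ is also crowded for all but at most two crowded $n$, which lie at the ends of the range. Hence, for $|t|\le Z_k$, the crowded indices of stage $k$ contribute
$$\re\sum_n(-1)^nw_n\big(e^{i\gamma_nt}-e^{i\gamma_{n^*}t}\big)+O(1)\ll H(T_k)Z_ke^{-T_k}+1\ll1.$$

For every $n$ we have $w_n\le|r'_{\gamma_n}|\le w_{n-1}+w_n+w_{n+1}$. Since $\gamma_{n+1}\ll\gamma_n$, the sequence $\br'$ satisfies Assumptions 1--3 with the same $A$ and $\vartheta$. The ordinates up to $Y_{k-1}$ contribute $O(H(Y_{k-1})+1)$. Altogether,
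$$\max_{x\in[2,X_k]}\Phi'_{Y_k}(x)\le o\big((\log_3X_k)^A\big),$$
so \eqref{EqOrder} fails for $\br'$.
\end{proof}

\section{The error term in the prime number theorem: Proofs of Theorems \ref{ThmPNT} and \ref{ThmShort}}

If RH is false, then $\psi(x)-x=\Omega_\pm(x^{1/2+c})$ for some $c>0$ \cite[Chapter 15]{MoVa}. We therefore assume RH in proving the Omega results. Put $E(t)=e^{-t/2}(\psi(e^t)-e^t)$ and $r_\gamma=i/\gamma$. Since $-1/\rho=i/\gamma+O(\gamma^{-2})$, the explicit formula \cite[Chapter 17]{Da} gives
\begin{equation}\label{EqExplicitPsi}
E(t)=2F(t,Y)+O(1)\qquad(t\ge\log2,\ Y\ge e^{2t}).
\end{equation}
By Lemma \ref{LemSmooth}, for $t\ge2$ we have
\begin{equation}\label{EqSmoothPsi}
\int E(t+u)\omega_U(u)\,du=2P_U(t)+O(1),
\end{equation}
where now $P_U(t)=-\sum_{0<\gamma\le U}\widehat\varphi(\gamma/U)\sin(\gamma t)/\gamma$.

\begin{proof}[Proof of Theorem \ref{ThmPNT}]
For (a), fix $K\ge2$ and let $T$ tend to infinity along a sequence with $\Delta_K(T)\sim H(T)$. By \eqref{EqExplicitPsi} and \eqref{EqGeneralK} for $\pm\br$, each upper limit is at least $\frac1{2\pi}\cos\frac\pi{K+1}$. Now let $K\to\infty$.

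For (b) and (c), put $U=T/c_0$, $Z=e^{2T}$ and $V=\max_{|t|\le Z}|P_U(t)|$. Apply Proposition \ref{ProRiesz}(iii) with a set attaining $\Delta_1(T)$. Here $W_0\ge\Delta_1(T)/2$ and $W\ll(\log T)^2$. Along a suitable sequence of $T$ we therefore have $V\gg(\log T)^2$ in case (b), and $V/\log T\to\infty$ in case (c).

Since $P_U$ is odd, there is $|t_0|\le Z$ with $P_U(\pm t_0)=\pm V$. By Dirichlet's approximation theorem, there is an integer $1\le j\le\lceil T\rceil^{N(U)}$ such that, with $\tau=2Zj$, every $\gamma\tau/(2\pi)$ with $\gamma\in\Gamma(U)$ is within $1/T$ of an integer. Then
$$P_U(\tau\pm t_0)=\pm V+O(1),\qquad Z\le\tau\pm t_0\le e^{T^2}-1.$$
By \eqref{EqSmoothPsi}, for each sign there is $t\in[Z-1,e^{T^2}]$ with $\pm E(t)\ge2V+O(1)$. Since $x=e^t$ satisfies $\log_3x\le2\log T$, both Omega results follow.

It remains to prove the second statement in (b). We may assume that $C\ge1$. For large $j$ choose $T_j\asymp2^j/j$ with $2^{j-1}\le N(T_j)\le2^j$. From the given independent subset of $\Gamma(T_j)$ remove the $\gamma_n$ with $n\le c2^{j-2}$. This leaves a set $\cB_j$ with $c2^{j-2}\le|\cB_j|\le2^j$. Let $j$ run over the large multiples of a sufficiently large constant, subject to $T_j\le T^{1/(2C)}$. These sets $\cB_j$ are disjoint and $(1,e^{-\sqrt T})$-independent. For large $T$, Corollary \ref{CorGlue} gives subsets $\cD_j$ with $|\cD_j|\gg2^j$ whose union is $(1,e^{-T})$-independent. Hence
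$$\Delta_1(T)\gg\sum_j\frac{2^j}{T_j}\gg\sum_jj\gg(\log T)^2,$$
as required.
\end{proof}

The idea behind Theorem \ref{ThmShort} is as follows. As in Littlewood's argument, $E$ drops steeply near any $t$ at which the $e^{i\gamma t}$ are close to $1$. The bound \eqref{EqLIL} prevents this from happening early, and Lemma \ref{LemEntropy} converts that fact into independence.

\begin{proof}[Proof of Theorem \ref{ThmShort}]
Fix $0<c<1$ with $2C\sqrt c\le c_0/7$. For large $T$ put $n=N(T)$, $Z=e^{cn}$ and $v=1/T$. Let $Z^{1/2}\le t\le Z^2$ and $|u|\le1$, and put
$$x=e^{t+u-v},\qquad h=(e^{2v}-1)x.$$
Then $cn/3\le\log_2x\le3cn$, $\log_3x\sim\log T$ and $h/x\sim2/T$. Thus \eqref{EqRange} holds, and \eqref{EqLIL} gives
$$e^vE(t+u+v)-E(t+u-v)=\frac{\psi(x+h)-\psi(x)-h}{\sqrt x}\ge-C\sqrt c\log T.$$
We integrate against $\omega_T(u)$, and use \eqref{EqSmoothPsi} and the bound $P_T\ll(\log T)^2$. This yields
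$$2\big(P_T(t+v)-P_T(t-v)\big)\ge-C\sqrt c\log T+O(1).$$
The left side equals $-\frac4T\sum_{0<\gamma\le T}b_\gamma\cos(\gamma t)$, where
$$b_\gamma=\widehat\varphi(\gamma/T)\frac{\sin(\gamma/T)}{\gamma/T}\in[0,1].$$
Hence $\sum b_\gamma\cos(\gamma t)\le2C\sqrt c\,n\le c_0n/7$. On the other hand, $b_\gamma\ge2/5$ for $\gamma\le c_0T$, and so $\sum b_\gamma\ge c_0n/3$. It follows that
$$\sum_{0<\gamma\le T}|e^{i\gamma t}-1|\ge\sum_{0<\gamma\le T}b_\gamma(1-\cos\gamma t)>\frac{c_0n}6\qquad(Z^{1/2}\le|t|\le Z^2).$$
The remaining $t$ have $\nu$-measure at most $Z^{-1/2}+e^{-Z}\le e^{-cn/3}$. By Lemma \ref{LemEntropy} with $\ep=\min(c_0/6,c/3)$, the set $\Gamma(T)$ has a $(1,1/(n^2Z))$-independent subset with $\gg N(T)$ elements. Since $n^2Z\le e^{T^2}$, Theorem \ref{ThmPNT}(b) applies.
\end{proof}

\section{The M\"obius function: Proof of Theorem \ref{ThmMobius}}

We begin with the lower bound for the first negative moment.

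\begin{pro}\label{ProMoment}
Assume RH and that all zeros are simple. Then, for large $T$,
$$J_{-1/2}(T)\ge0.72\,aT(\log T)^{1/4}.$$
\end{pro}

\begin{proof}
Under RH, every interval $[T,T+1]$ with $T$ large contains a height $\tau$ such that $|\zeta(u+i\tau)|\ge T^{-o(1)}$ for $-1\le u\le2$. This follows from \cite[Theorem 14.16]{Ti} and the functional equation. Choose such heights $\tau_1,\dots,\tau_4\in[T,2T]$ within distance $1$ of $T$, $T+2\sqrt T$, $2T-2\sqrt T$ and $2T$ respectively. Put
$$\sigma=\frac1{2\log T},\qquad q=T^{-\sigma}=e^{-1/2},\qquad\mathcal I=\int_{\tau_2}^{\tau_3}\frac{dt}{|\zeta(\frac12+\sigma+it)|}.$$

We first bound $\mathcal I$ from above by a sum over zeros. The function
$$k(z)=\frac{2\sigma(1-T^{-z-\sigma})}{\sigma^2-z^2}\,e^{z^2-\sigma^2}$$
has a single pole, at $z=\sigma$, with residue $-(1-q^2)$. For $t\in[\tau_2,\tau_3]$, integrate $k(s-\frac12-it)/\zeta(s)$ around the rectangle $-1\le\re s\le2$, $\tau_1\le\im s\le\tau_4$. The horizontal sides are negligible because of the Gaussian factor. The vertical sides contribute $O(1)$, since on $\re s=-1$ the bound $1/\zeta(s)\ll T^{-3/2}$ compensates for the factor $T^{-z}$. Thus
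\begin{equation}\label{EqPartialFractions}
\frac{1-q^2}{\zeta(\frac12+\sigma+it)}=\sum_{\tau_1<\gamma<\tau_4}\frac{k(i(\gamma-t))}{\zeta'(\rho)}+O(1).
\end{equation}
Periodizing the Poisson kernel of the half-plane gives that of the disc. Hence
\begin{align*}
\int_{\mathbb R}|k(iy)|\,dy&\le\int_{\mathbb R}\frac{2\sigma|1-qT^{-iy}|}{\sigma^2+y^2}\,dy\\
&=\int_0^{2\pi}\frac{1-q^2}{|1-qe^{iu}|^2}\,|1-qe^{iu}|\,du=2\pi(1-q^2)\mathcal K,
\end{align*}
where, by Parseval's identity, $\mathcal K=\sum_{n\ge0}\binom{-1/2}n^2e^{-n}<1.1179$. Taking absolute values in \eqref{EqPartialFractions} and integrating over $t$, we obtain
\begin{equation}\label{EqUpperI}
\mathcal I\le2\pi\mathcal K\sum_{T<\gamma\le2T}\frac1{|\zeta'(\rho)|}+O(T).
\end{equation}

Next we bound $\mathcal I$ from below by the method of Conrey and Ghosh \cite{CoGh}; see also Gonek \cite{Go} for negative moments. Write $\zeta(s)^{-1/2}=\sum b(n)n^{-s}$, where $b(n)$ is real and $|b(n)|\le1$. Under RH this function continues analytically to $\re s>1/2$, $\im s>0$. Fix $0<\ep<1$, and put
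$$y=T^{1-\ep},\qquad Q(s)=\sum_{n\le y}\frac{b(n)}{n^s},\qquad D=\sum_{n\le y}\frac{b(n)^2}{n^{1+2\sigma}}.$$
On the line $s=\frac12+\sigma+it$ we have $\overline{Q(s)}=Q(1+2\sigma-s)$, and so
$$\mathcal I\ge2\re\int_{\tau_2}^{\tau_3}\zeta(s)^{-1/2}Q(1+2\sigma-s)\,dt-\int_{\tau_2}^{\tau_3}|Q(s)|^2\,dt.$$
The second integral is $(1+o(1))TD$, by the mean value theorem for Dirichlet polynomials. In the first we move the contour to $\re s=1+2\sigma$. The horizontal segments contribute $O(yT^{o(1)})$. On the new line we integrate term by term, and obtain
$$(\tau_3-\tau_2)D+O\Big(\sum_{n\le y}\sum_{m\ne n}\frac{m^{-1-2\sigma}}{|\log(m/n)|}\Big)=(\tau_3-\tau_2)D+O(y\log T).$$
Therefore $\mathcal I\ge(1+o(1))TD$.

The Euler product shows that $\sum b(n)^2n^{-1-z}\sim\mathcal Pz^{-1/4}$ as $z\to0^+$. By Karamata's Tauberian theorem, $\sum_{n\le x}b(n)^2/n\sim\mathcal P(\log x)^{1/4}/\Gamma(5/4)$, where $\Gamma(5/4)<0.9065$ is a value of the gamma function. Partial summation gives
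$$D\sim\frac{\mathcal P(\log T)^{1/4}}{\Gamma(5/4)}\int_0^{1-\ep}e^{-u}\,d(u^{1/4}).$$
As $\ep\to0$, the integral tends to $\sum_{k\ge0}(-1)^k/(k!(4k+1))>0.8448$. Since $0.8448/(1.1179\cdot0.9065)>0.833$, we deduce from \eqref{EqUpperI} that, for large $T$,
$$\sum_{T<\gamma\le2T}\frac1{|\zeta'(\rho)|}\ge0.833\,\frac{\mathcal P}{2\pi}\,T(\log T)^{1/4}.$$
By \eqref{EqConstant} the constant on the right exceeds $0.728a$. Summing over dyadic intervals completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMobius}]
Fix a sign, and put $E_\mu(t)=e^{-t/2}M(e^t)$. We may assume that
\begin{equation}\label{EqOneSided}
\pm E_\mu(t)\le C_1(1+\sqrt t)\qquad(t\ge0)
\end{equation}
for some $C_1$, since otherwise the upper limit in question is infinite. A classical argument (compare \cite[Chapter 14]{Ti}) extracts from \eqref{EqOneSided} all that we need about the zeros. For $\re z>1/2$ we have
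$$\int_0^\infty E_\mu(t)e^{-zt}\,dt=\frac1{(z+\frac12)\zeta(z+\frac12)},$$
and the right side is analytic at every real $z\ge0$. By Landau's theorem \cite[Lemma 15.1]{MoVa}, the Laplace transform of the non-negative function $C_1(1+\sqrt t)\mp E_\mu(t)$ converges for $\re z>0$. It follows that
$$\int_0^\infty|E_\mu(t)|e^{-\sigma t}\,dt\ll\sigma^{-3/2}\qquad(0<\sigma\le1).$$
Hence RH holds, and $|\zeta(\rho+\sigma)|\gg\sigma^{3/2}/\gamma$ for every zero with $\gamma>0$.

We have $\zeta''(s)\ll\im s$ for $\re s\ge1/2$ and $\im s\ge1$. Thus
$$\sigma^{3/2}/\gamma\ll\sigma|\zeta'(\rho)|+\gamma\sigma^2.$$
Taking $\sigma$ to be a small multiple of $\gamma^{-4}$ gives $|\zeta'(\rho)|\gg\gamma^{-3}$. In particular the zeros are simple, and $r_\gamma=1/(\rho\zeta'(\rho))$ is $O(\gamma^2)$. If $\gamma'$ is another ordinate with $|\gamma'-\gamma|\le1$, then Taylor's theorem gives $|\zeta'(\rho)|\ll\gamma|\gamma'-\gamma|$. Therefore
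\begin{equation}\label{EqGaps}
|\gamma'-\gamma|\gg\gamma^{-4}.
\end{equation}

Under RH with simple zeros, the truncated explicit formula \cite[Lemma 4]{Ng1} shows that for each $X$ there are arbitrarily large $Y$ such that
\begin{equation}\label{EqExplicitM}
\frac{M(x)}{\sqrt x}=2\Phi_Y(x)+O(1)\qquad(2\le x\le X),
\end{equation}
with an absolute implied constant. Suppose that $J_{-1/2}(T)\ge(a'+o(1))T(\log T)^{1/4}$. By Proposition \ref{ProMoment} we may always take $a'=0.72a$. Partial summation gives
\begin{equation}\label{EqLowerH}
H(T)\ge\Big(\frac{4a'}5+o(1)\Big)(\log T)^{5/4}.
\end{equation}
Under BLI, Theorem \ref{ThmMain}(c) together with \eqref{EqExplicitM} and \eqref{EqLowerH} shows that the upper limit is at least $8a'/5$. This proves (b).

For (a), let $T$ be one of the given large values, and put $\delta=e^{-T^C}$ and $I=[\delta^{-2},3\delta^{-2}]$. By \eqref{EqGaps}, every element of $\Gamma(T)$ is $\delta$-isolated. We apply Proposition \ref{ProRiesz}(ii) to $\pm P_T$. Here $W\ge H(c_0T)/2\gg(\log T)^{5/4}$, and one of the given independent sets has $W_0\ge W/C$. Hence $\max_I\pm P_T\gg(\log T)^{5/4}$. By Lemma \ref{LemSmooth} and \eqref{EqExplicitM}, there is $t$ within distance $1$ of $I$ such that $\pm E_\mu(t)\gg(\log T)^{5/4}$. Since $x=e^t$ satisfies $\log_3x\ll\log T$, this proves (a).
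\end{proof}

\end{document}
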